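\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\CW}{\mathfrak{C}^{\mathbf{W}}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Ac}{\mathbf{A}}
\DeclareMathOperator{\Tw}{Tw}

\newcounter{ctr}\numberwithin{ctr}{section}
\theoremstyle{definition}
\newtheorem{defi}[ctr]{Definition}
\newtheorem{rmk}[ctr]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[ctr]{Theorem}
\newtheorem{prop}[ctr]{Proposition}
\newtheorem{lemma}[ctr]{Lemma}

\begin{document}
\title{Twisted cylinders and the semi-model structure\\ for Grothendieck weak 3-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Lanari: adjoining left and right inverses to a coherator for 3-categories produces a coherator for 3-groupoids, whose models carry the canonical semi-model structure.

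We replace cylinders by twisted cylinders, modelled on the twisted arrow category. The twisted cylinder on a globular sum is again a globular sum, up to expansions of higher dimension, so its coherence cells exist by induction and need not be constructed. The argument does not depend on the dimension, and proves the same theorem for $n$-groupoids with $1\leq n\leq\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}
In \emph{Pursuing Stacks} \cite{Gr}, Grothendieck defined weak $\infty$-groupoids as the models of certain globular theories, the coherators, and conjectured that they describe all homotopy types. Henry \cite{Hen} reduced this conjecture to the existence of a canonical semi-model structure, and Henry and Lanari \cite{HL} did the same for $n$-groupoids.

Lanari \cite{La2} constructed such a structure in dimension 3. He starts from a coherator $\C$ for 3-\emph{categories} and freely adjoins a left and a right inverse to every cell. He proves that the resulting theory $\CW$ is a coherator for 3-groupoids and that $\Mod(\CW)$ has the canonical semi-model structure (Theorem 4.10 there, with the sentence preceding it). Most of the work consists in interpreting the operations of $\C$ on the cylinders of \cite{La1}. Each operation is interpreted by an explicit stack of cylinders, and the result is corrected by means of a calculus of modifications.

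The closest later work is OpenAI's proof of the homotopy hypothesis \cite{OAI}. It argues by descending induction on $j$, using partial cylinders that are constant below dimension $j$, and interprets the operations by showing that the partial cylinder on a globular sum is contractible. Its main step is a contractibility theorem for models generated by trees of cells, which is combined with a splitting lemma for cell attachments and a skeletal gluing formula. The theory is assumed contractible from the start. For $\CW$ contractibility is part of what must be proved, so \cite{OAI} does not by itself give Lanari's theorem.

We use the same inductive scheme as \cite{OAI}. The new idea is to reverse the $(j+1)$-cells at one end of the cylinder, as in the classical twisted arrow category and edgewise subdivision \cite{Se}. The ordinary cylinder on a chain $a_0\to\dots\to a_r$ is a ladder, whereas the twisted one collapses onto the chain
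\begin{equation}\label{chain}
a'_r\to\dots\to a'_0\to a_0\to\dots\to a_r .
\end{equation}
This has two effects. No trees arise, so the inductive hypothesis applies to the twisted cylinder as it stands (Lemma \ref{representable}). Moreover, no $(j+1)$-cell is inverted in the process, so inverses can be adjoined one dimension at a time, and the same induction proves that $\CW$ is contractible.

Section \ref{background} recalls the definitions and proves two known lemmas. Section \ref{recognition} shows that a twisted path object suffices for the theorem, which is stated in Section \ref{main}. The twisted path object is built in Sections \ref{constructions} and \ref{path}. The Appendix, which is not needed for finite $n$, treats the case $n=\infty$ left open in \cite[Remark 4.11]{La2}. We assume only the small object argument and the foundational facts on globular theories stated in Section \ref{theories}.

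\section{Background}\label{background}
Fix $1\leq n<\infty$; Lanari's theorem is the case $n=3$. We regard an $n$-globular set as having only identity cells above dimension $n$. Thus a cell $a\to b$ between $n$-cells is an equality $a=b$, the globe $D_{n+1}$ is $D_n$, and the boundary map $S^n\to D_{n+1}$ is the fold map. We write $\sigma_k,\tau_k\colon D_k\to D_{k+1}$ for the source and target inclusions, and $s_m,t_m$ for the $m$-dimensional source and target of a cell. A \emph{$k$-sphere} is a pair $(a,b)$ of parallel $k$-cells, and a \emph{filler} of it is a cell $a\to b$. The fillers of the empty $(-1)$-sphere are the $0$-cells.

\subsection{Globular theories and models}\label{theories}
The framework is that of \cite{Ma,AR1,La2}. In terms of cells, the description of globular sums by trees reads as follows. A finite nonempty globular set $A$ is a \emph{globular sum} if each class of parallel $k$-cells can be listed as $a_0,\dots,a_r$ so that there is a cell $a_i\to a_{i'}$ exactly when $i'=i+1$.

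Let $A^{(k)}\subset A$ consist of the cells of dimension $<k$ and the first cell of each class of $k$-cells. This is a globular sum of dimension $\leq k$, and $A^{(n)}=A$. One obtains $A^{(k+1)}$ by growing a chain $a_0\to\dots\to a_r$, with $r\geq0$, out of each $k$-cell $a_0$ of $A^{(k)}$. In particular, $A^{(k)}\to A^{(k+1)}$ is a finite composite of pushouts of $\sigma_k$.

An \emph{$n$-globular theory} is an identity-on-objects extension of the category $\Theta_0^{\leq n}$ of globular sums of dimension $\leq n$ in which each sum remains the colimit of its globes. Its \emph{models} are the presheaves sending these colimits to limits; they form a locally presentable category. A \emph{$k$-dimensional operation of $A$} is a map $\varphi\colon D_k\to A$ in the theory, that is, a $k$-cell of the free model on $A$. It assigns a cell $\varphi(x)$ to every diagram $x\colon A\to Y$ in a model. It is \emph{homogeneous} if it factors through no proper globular subsum of $A$.

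\begin{defi}
A parallel pair of $k$-dimensional operations of $A$ is \emph{admissible for groupoids} if $\dim A\leq k+1$. It is \emph{admissible for categories} if both operations are homogeneous, or if they come from homogeneous operations of the source and of the target boundary of $A$ respectively.\footnote{This is the definition of \cite{Ma,AR1}. In \cite{La2} all pairs with $k=0$ are also listed as admissible. We read this as a misprint, since it would rule out the functor to $\Theta$ used throughout that paper.}

A \emph{coherator} for $n$-groupoids, or for $n$-categories, is a theory that is contractible and cellular for the corresponding pairs. \emph{Contractible} means that every admissible pair has a filler. \emph{Cellular} means that the theory is the colimit of a tower, starting at $\Theta_0^{\leq n}$, in which each step freely adjoins fillers to a set of admissible pairs.
\end{defi}

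From now on $\C$ is a coherator for $n$-categories, and $FA$ is the free $\C$-model on $A$. We use two foundational facts. The first spells out cellularity. The second is the homogeneity of $\C$ over the theory $\Theta^{\leq n}$ of strict $n$-categories \cite{AR1}, which is also part of the setting of \cite[Sections 2.1 and 5.1]{La2}.
\begin{itemize}
\item[(C1)] To make a globular set into a $\C$-model is to interpret, stage by stage, certain \emph{generators} $\rho\colon D_k\to A$, with $1\leq k\leq n$ and $\dim A\leq k$, and to verify certain equations between parallel $n$-dimensional operations. The boundary of a generator and the two sides of an equation belong to earlier stages. Since $\dim A\leq k$ for every generator, a $k$-dimensional operation is a term in cells and generators of dimension $\leq k$.
\item[(C2)] There is a morphism of theories $\C\to\Theta^{\leq n}$, written $\varphi\mapsto|\varphi|$. Every operation $\varphi$ of $A$ comes from a unique homogeneous operation of a unique subsum of $A$, its \emph{support}, and this is also the support of $|\varphi|$.
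\end{itemize}
In $\Theta^{\leq n}$, a homogeneous operation $D_k\to A$ exists only if $\dim A\leq k$. It is then the total composite of $A$, and its boundary is admissible for categories. Also, parallel $k$-dimensional strict operations of $A$ are equal when $\dim A\leq k$.

Parts (a) and (b) of the next lemma correspond to \cite[Lemmas 5.1 and 5.4]{La2}.

\begin{lemma}\label{coherence}
Let $\varphi,\psi$ be parallel $k$-dimensional operations of $A$ in $\C$.
\begin{enumerate}
\item[(a)] Every cell $|\varphi|\to|\psi|$ is the image of a cell $\varphi\to\psi$.
\item[(b)] If $\dim A\leq k$, there is a cell $\varphi\to\psi$.
\item[(c)] Let $\dim A\leq k$, and let $x,y\colon A\to Y$ be diagrams in a $\C$-model that agree below dimension $k$. If there is a cell $x(a)\to y(a)$ for each $k$-cell $a$ of $A$, then there is a cell $\varphi(x)\to\varphi(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
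(a) By (C2) we may replace $A$ by the support of the given cell $h$. Then $(\varphi,\psi)$ is admissible, so it has a filler. The image of this filler is parallel to $h$, hence equal to it.

(b) Here $|\varphi|=|\psi|$, and (a) applies.

(c) We may assume $k<n$. The data form a diagram on the globular sum $A^+$ obtained by replacing each $k$-cell of $A$ with a $(k+1)$-globe. The two copies of $\varphi$ in $A^+$ are parallel. Substituting the new globes into the strict composite $|\varphi|$ gives a cell between their strict images. Now apply (a).
\end{proof}

Fix identities $1_a$ and codimension-one compositions $c\circ b$ in $\C$; any choice will do. By (a) and induction on $k$, they extend to compositions $c*_mb$ of $k$-cells with $s_mc=t_mb$, for all $m<k$, that satisfy the same source and target formulas as in a strict $n$-category. If $b$ and $c$ have different dimensions, the lower one is first replaced by its iterated identity.

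\subsection{Inverses and lifting properties}
\begin{defi}
A \emph{system of inverses above $j$} on a $\C$-model assigns to each cell $c\colon a\to b$ of dimension $>j$ two cells $c^l,c^r\colon b\to a$ and two cells
\[1_a\to c^l\circ c,\qquad 1_b\to c\circ c^r .\]
No compatibility between these choices is required. An \emph{$(n,j)$-category} is a $\C$-model with such a system. A \emph{morphism} of $(n,j)$-categories preserves the system, whereas a \emph{$\C$-map} need not.
\end{defi}
The $(n,j)$-categories are the models of a globular theory. For $j=n$ it is $\C$, and for $j=0$ it is Lanari's $\CW$. The theory $\CW$ is cellular for groupoids: one adds to the tower of $\C$ fillers of pairs $D_{k-1}\rightrightarrows D_k$ and $D_k\rightrightarrows D_k$, each at a finite stage.

A map of globular sets is a \emph{$j$-fibration} if it has the right lifting property against $\sigma_k$ and $\tau_k$ for all $k\geq j$. It is a \emph{trivial fibration} if it has this property against $S^{k-1}\to D_k$ for $0\leq k\leq n+1$. For maps of models, these terms refer to the underlying globular sets. A system of inverses lifts, cell by cell, along any $\C$-map that is a trivial fibration.

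Write $a\sim b$ if there is a cell $a\to b$. In an $(n,j)$-category this is an equivalence relation on $k$-cells for $k\geq j$. For a $(k-1)$-sphere $S$ we then let $[S]$ be the set of its fillers modulo $\sim$. If $k>j$, the $(k-1)$-cells and the classes of $k$-cells form a groupoid, by Lemma \ref{coherence}.

\begin{defi}
Let $f\colon X\to Y$ be a map of $\CW$-models, or more generally of globular sets on which $\sim$ is an equivalence relation. It is a \emph{weak equivalence} if $[S]\to[fS]$ is surjective for every $(k-1)$-sphere $S$ in $X$, with $0\leq k\leq n+1$. We denote the class of these maps by $\W$.
\end{defi}
This is the class used in \cite{La2}. Surjectivity in one dimension gives injectivity in the dimension below, so a weak equivalence is bijective on every $[S]$. Hence $\W$ is closed under composition and retracts, and $g,gf\in\W$ implies $f\in\W$. It contains the trivial fibrations, and therefore their sections.

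\subsection{The Division Lemma}
For Grothendieck groupoids the following result is \cite[Lemma 4.12]{AR2}. Since $\CW$ is not yet known to be contractible, we give a proof that uses only categorical coherence. It relies on the padding technique of Fujii, Hoshino and Maehara \cite{FHM}.

\begin{lemma}\label{division}
Let $Y$ be an $(n,j)$-category and let $j\leq m<k\leq n$. Let $S$ be a $(k-1)$-sphere and $b$ a $k$-cell whose $m$-target is the $m$-source of $S$. Then $c\mapsto c*_mb$ induces a bijection
\[R_b\colon[S]\to[S*_mb],\]
where $S*_mb$ is the sphere given by the source and target formulas. The same holds for composition on the other side.
\end{lemma}
\begin{proof}
We fix $k$ and treat both sides by descending induction on $m$; by symmetry we only discuss $R_b$. For $m=k-1$ it is a translation in a groupoid. Let $m<k-1$.

Consider a globular sum $A$ of dimension $k$, a $k$-cell $c$ of $A$, and a diagram $x\colon A\setminus\{c\}\to Y$ that sends the boundary of $c$ to $S$. Operations whose support has dimension $<k$ do not involve $c$, and can be evaluated at $x$. By Lemma \ref{coherence}(c), substitution for $c$ in a $k$-dimensional operation $\varphi$ gives a map $\varphi_*\colon[S]\to[(\partial\varphi)(x)]$.

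\smallskip
\emph{Claim. If $|\varphi|=|\psi|$ and $\varphi,\psi$ have the same $m$-source and $m$-target, then $\varphi_*$ is bijective if and only if $\psi_*$ is.}

\smallskip
Suppose that the sources and targets agree in dimension $l-1$, where $m<l<k$. By Lemma \ref{coherence}(b) there are cells $\theta^-\colon s_l\varphi\to s_l\psi$ and $\theta^+\colon t_l\varphi\to t_l\psi$, each chosen in the common support of its two ends. These cells do not involve $c$, and their strict images are identities. Replace $\varphi$ and $\psi$ by $\theta^+*_l\varphi$ and $\psi*_l\theta^-$. The strict images do not change, and sources and targets now agree in dimension $l$. By the inductive hypothesis, bijectivity of $\varphi_*$ and of $\psi_*$ is unaffected. After the step $l=k-1$ the two operations are parallel, so $\varphi\sim\psi$ and $\varphi_*=\psi_*$. This proves the Claim.

\smallskip
Apply the Claim to the three operations
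\[c*_mb,\qquad (t_{m+1}c*_mb)*_{m+1}(c*_ms_{m+1}b),\qquad (c*_mt_{m+1}b)*_{m+1}(s_{m+1}c*_mb).\]
Together with the inductive hypothesis, it shows that if one of $R_b$, $R_{s_{m+1}b}$, $R_{t_{m+1}b}$ is bijective on $[S]$, then all three are. So it suffices to treat $(m+1)$-cells $b$, and for these bijectivity depends only on the class of $b$ modulo $\sim$.

Comparing $c*_m1$ with $c$ shows that $R_1$ is bijective, hence so is $R_{b\circ b^r}$. Comparing $c*_m(b\circ b')$ with $(c*_mb)*_mb'$, evaluated at $b'=b^r$, shows that $R_{b^r}R_b$ is bijective. Thus $R_b$ is injective for all $b$ and $S$. In particular $R_{b^r}$ is injective, so $R_b$ is also surjective.
\end{proof}

\section{Recognition principle}\label{recognition}
In this section we show what follows from the existence of a twisted path object. Fix $0\leq j<n$. For a globular set $Y$, let $Y^\circ$ be obtained by exchanging the source and the target of every $(j+1)$-cell.

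\begin{defi}
A \emph{twisted path object of level $j$} assigns to each $(n,j)$-category $Y$, functorially in $Y$, a $\C$-model structure on $Y^\circ$ and a span of $\C$-maps
\[Y^\circ\xleftarrow{\ q\ }\Tw Y\xrightarrow{\ p\ }Y\]
such that $p$ and $q$ are trivial fibrations and $(q,p)\colon\Tw Y\to Y^\circ\times Y$ is a $j$-fibration.
\end{defi}

\begin{defi}
Let $0\leq i\leq n$. An \emph{$i$-expansion} is a pushout, in $(n,i)$-categories, of $\sigma_k$ or $\tau_k$ with $k\geq i$. An \emph{$i$-complex} is obtained from the free $(n,i)$-category on a globular sum by finitely many $i$-expansions. A globular set is \emph{$i$-acyclic} if every $k$-sphere with $k\geq i$ has a filler. We consider the statement
\[(\Ac_i)\qquad\text{every $i$-complex is $i$-acyclic.}\]
\end{defi}

In $\Mod(\CW)$ we set $I=\{S^{k-1}\to D_k\}_{0\leq k\leq n+1}$ and $J=\{\sigma_k\}_{0\leq k<n}$. Semi-model structures are understood in the sense of \cite[Section 12.1]{FR}.

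\begin{thm}\label{principle}
Suppose that a twisted path object of level $j$ exists.
\begin{enumerate}
\item[(i)] The statement $(\Ac_j)$ holds.
\item[(ii)] If $j=0$, then $\Mod(\CW)$ has a cofibrantly generated semi-model structure with weak equivalences $\W$, generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{enumerate}
\end{thm}

We assume the hypothesis for the rest of the section. The proof takes three lemmas. The first is a variant of \cite[Lemma 4.8]{La2}, and it is where left and right inverses must be kept separate.

\begin{lemma}\label{inverses}
Let $Y$ be an $(n,j)$-category and $\pi\colon E\to Y$ a $\C$-map that is a $j$-fibration. If $E$ admits a system of inverses above $j$, then it admits one for which $\pi$ is a morphism.
\end{lemma}
\begin{proof}
Let $c$ be a $k$-cell of $E$ with $k>j$, and let $d$ and $\eta\colon1\to d\circ\pi c$ be the chosen left inverse data of $\pi c$. Pick any $d_0$ and $\eta_0\colon1\to d_0\circ c$ in $E$. If $k=n$ then $\pi d_0=d$, since inverses in a groupoid are unique. Otherwise, Lemma \ref{division} gives a cell $\delta\colon\pi d_0\to d$ and a cell
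\[\omega\colon(\delta*_{k-1}\pi c)\circ\pi\eta_0\to\eta .\]
Lift $\delta$ to $\tilde\delta\colon d_0\to\tilde d$, and then lift $\omega$ to a cell with source $(\tilde\delta*_{k-1}c)\circ\eta_0$. Its target is a cell $1\to\tilde d\circ c$ over $\eta$. Right inverses are lifted symmetrically.
\end{proof}

The second lemma is a form of Brown's factorization lemma \cite{Br}.

\begin{lemma}\label{factorization}
Let $X,Y$ be $(n,j)$-categories, $h\colon X\to\Tw Y$ a $\C$-map, and $f=ph$. Then $f$ factors as
\[X\xrightarrow{\ u\ }E\xrightarrow{\ \pi\ }Y,\]
where the $\C$-map $u$ is a section of a trivial fibration, and $\pi$ is a $j$-fibration and a morphism of $(n,j)$-categories. If $f$ is a morphism, then $u$ can be taken to be one.
\end{lemma}
\begin{proof}
Let $E=X\times_{Y^\circ}\Tw Y$ be the pullback of $q$ along $qh$. Put $u=(1,h)$ and $\pi(x,z)=pz$. The projection $E\to X$ is a trivial fibration with section $u$. In particular, $E$ admits a system of inverses above $j$.

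Let $(x,z)$ be a $k$-cell of $E$ with $k\geq j$, and let $c$ be a $(k+1)$-cell with source, or target, $pz$. Lift $(qh(1_x),c)$ along $(q,p)$ to a cell $v$ with source, or target, $z$. Then $(1_x,v)$ lifts $c$. So $\pi$ is a $j$-fibration, and Lemma \ref{inverses} makes it a morphism.

If $f$ is a morphism, we give each cell $u(x)$ the image of the inverse data of $x$ instead. This is possible because $u$ is injective and the choices for different cells are independent.
\end{proof}

\begin{lemma}\label{two of three}
Let $j=0$, and let $f\colon X\to Y$ and $g\colon Y\to Y'$ be morphisms of $\CW$-models. If $f$ and $gf$ belong to $\W$, then so does $g$.
\end{lemma}
\begin{proof}
The maps $f^\circ$ and $(gf)^\circ$ are also weak equivalences. We first show that the map $X^\circ\times_{Y^\circ}\Tw Y\to Y$ induced by $p$ lifts against $S^{k-1}\to D_k$ for $k\leq n$. Let $(T,Z)$ be a sphere in its domain and $c$ a filler of $pZ$. Lift $c$ to a filler $z$ of $Z$. Since $qz$ fills $f^\circ T$, there are a filler $x$ of $T$ and a cell $\theta\colon qz\to f^\circ x$ in $Y^\circ$. Lift $(\theta,1_c)$ to a cell $z\to z'$. Then $(x,z')$ is the required lift.

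It follows that every sphere $S$ in $Y$ lifts to a sphere $(T,Z)$. We get a commutative diagram whose vertical maps are induced by $g$:
\[
\xymatrix{
{[f^\circ T]}\ar[d] & {[Z]}\ar[l]_-{q}\ar[r]^-{p}\ar[d] & {[S]}\ar[d]\\
{[(gf)^\circ T]} & {[(\Tw g)Z]}\ar[l]_-{q}\ar[r]^-{p} & {[gS]}
}
\]
The horizontal maps are bijective because $p$ and $q$ are trivial fibrations. The left vertical map is bijective by hypothesis, hence so is the right one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principle}]
(i) Let $Y$ be a $j$-complex built on the globular sum $A$, and put $B=A^{(j)}$. Then $Y$ is obtained by $j$-expansions from the free $(n,j)$-category $Y_0$ on $B$. By Lemma \ref{coherence}(b), the $\C$-model $X=FB$ is $j$-acyclic, so we can choose a system of inverses above $j$ on it.

The map of globular sets $B\to Y$ lifts along the trivial fibration $p$, and this gives a $\C$-map $h\colon X\to\Tw Y$. Apply Lemma \ref{factorization}. The object $E$ is $j$-acyclic, since it has a trivial fibration to $X$. The restriction of $u$ to $B$ extends to a morphism $Y_0\to E$ over $Y$. As $\pi$ is a $j$-fibration, this morphism extends along the expansions to a section of $\pi$. Thus $Y$ is a retract of $E$, and is $j$-acyclic.

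(ii) The class $\W$ is closed under retracts, and Lemma \ref{two of three} completes the 2-out-of-3 property. Each $\sigma_k$ is a composite of two pushouts of maps in $I$, so $\mathrm{cof}(J)\subset\mathrm{cof}(I)$ and $\mathrm{inj}(I)\subset\mathrm{inj}(J)\cap\W$. Conversely, let $f\in\mathrm{inj}(J)\cap\W$ and let $c$ fill $fS$. There are a filler $x$ of $S$ and a cell $fx\to c$. Lift this cell to one with source $x$; its target fills $S$ and lies over $c$. Hence $\mathrm{inj}(I)=\mathrm{inj}(J)\cap\W$.

Next, let $f\colon X\to Y$ belong to $\mathrm{cof}(J)$, with $X$ cofibrant. Lifting the inverses of $Y$ makes $p\colon\Tw Y\to Y$ a trivial fibration of $\CW$-models, so $f$ lifts along $p$. Lemma \ref{factorization} now gives a factorization $f=\pi u$ in $\Mod(\CW)$ with $u\in\W$ and $\pi\in\mathrm{inj}(J)$. Since $f$ lifts against $\pi$, it is a retract of $u$, and so $f\in\W$.

The small object argument for $I$ and $J$ therefore provides the two factorizations. Finally, a cofibration in $\W$ with cofibrant domain factors as a map in $\mathrm{cof}(J)$ followed by a fibration. This fibration is trivial by 2-out-of-3, so the retract argument puts the given map in $\mathrm{cof}(J)$. This is the remaining lifting axiom.
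\end{proof}

\section{The semi-model structure}\label{main}
The other half of the induction is the following result, proved in Sections \ref{constructions} and \ref{path}.

\begin{prop}\label{existence}
Let $0\leq j<n$. If $(\Ac_{j+1})$ holds, then there is a twisted path object of level $j$.
\end{prop}

We can now prove the main theorem. For $n=3$ it is Lanari's.

\begin{thm}\label{main theorem}
Let $\C$ be a coherator for $n$-categories. Then $\CW$ is a coherator for $n$-groupoids, and $\Mod(\CW)$ has a cofibrantly generated semi-model structure with weak equivalences $\W$, generating cofibrations $\{S^{k-1}\to D_k\}_{0\leq k\leq n+1}$ and generating trivial cofibrations $\{\sigma_k\colon D_k\to D_{k+1}\}_{0\leq k<n}$. Every object is fibrant, and globular sums are contractible.
\end{thm}
\begin{proof}
An $n$-complex is a free $\C$-model on a globular sum, so $(\Ac_n)$ is Lemma \ref{coherence}(b). Proposition \ref{existence} and Theorem \ref{principle}(i) show that $(\Ac_{j+1})$ implies $(\Ac_j)$. Hence $(\Ac_j)$ holds for all $j$, and there is a twisted path object of level $0$.

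Theorem \ref{principle}(ii) gives the semi-model structure. Identities provide retractions of the maps $\sigma_k$, so every object is fibrant. By $(\Ac_0)$, every sphere in the free $\CW$-model on a globular sum has a filler. Thus globular sums are contractible, and the cellular theory $\CW$ is a coherator for $n$-groupoids.
\end{proof}

\section{Main constructions}\label{constructions}
Fix $0\leq j<n$. In this section we construct $\Tw Y$ as a globular set. The hypothesis $(\Ac_{j+1})$ is not yet needed.

\subsection{Twisted cylinders}
A $j$-cell of $\Tw Y$ will be a $(j+1)$-cell of $Y$. A $(j+1)$-cell from $e^-$ to $e^+$ will be a square
\[
\xymatrix{
a'_0\ar[r]^{e^-} & a_0\ar[d]^{c}\\
a'_1\ar[u]^{c'}\ar[r]_{e^+} & a_1
}
\]
together with a cell $e^+\to(c\circ e^-)\circ c'$. Higher cells are defined by repeated whiskering, as for the cylinders of \cite{LMW,La1}.

\begin{defi}\label{twisted}
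Let $Y$ be a $\C$-model. We define a globular set $\Tw Y$ and maps $q\colon\Tw Y\to Y^\circ$ and $p\colon\Tw Y\to Y$ by induction on the dimension. Below dimension $j$, the set $\Tw Y$ agrees with $Y$, and $p,q$ are identities.

Let $k\geq j$ and let $Z$ be a $(k-1)$-sphere in $\Tw Y$. A filler of $Z$ is a triple $z=(c',c,e)$, where $qz=c'$ fills $qZ$ in $Y^\circ$, where $pz=c$ fills $pZ$ in $Y$, and where $e$ is a $(k+1)$-cell of $Y$ of the form
\[e\colon c'\to c\quad(k=j),\qquad\qquad e\colon e^+_{k-1}\to w(c',c)\quad(k>j).\]
Here $e^-_m$ and $e^+_m$ are the third components of the $m$-source and the $m$-target of $Z$, and
\begin{equation}\label{w}
w(c',c)=c*_je^-_j*_jc'*_{j+1}e^-_{j+1}*_{j+2}\cdots*_{k-1}e^-_{k-1},
\end{equation}
bracketed from the left. For $k=j+1$ the expression ends with $c'$.
\end{defi}

We must check that $w(c',c)$ is defined and parallel to $e^+_{k-1}$. For $k=j+1$ this is the square above. For $k>j+1$, write $w(c',c)=v\circ e^-_{k-1}$. By the source and target formulas, the source and the target of $v$ are the expressions \eqref{w} for the two cells of $Z$. So $v$ goes from $t(e^-_{k-1})$ to $t(e^+_{k-1})$. The cells $e^-_{k-1}$ and $e^+_{k-1}$ have the same source $e^+_{k-2}$, and the assertion follows.

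\begin{rmk}\label{free source}
The cells $e^+_m$ do not occur in \eqref{w}. Consequently, for $j\leq k<n$, a $(k+1)$-cell of $\Tw Y$ with given source $z$ amounts to three successive free choices:
\begin{itemize}
\item a $(k+1)$-cell $c'$ of $Y^\circ$ with source $qz$;
\item a $(k+1)$-cell $c$ of $Y$ with source $pz$;
\item a $(k+2)$-cell $e$ of $Y$ with target $w(c',c)$.
\end{itemize}
Its target is then $(tc',tc,se)$, where $tc'$ is taken in $Y^\circ$.
\end{rmk}

\begin{lemma}\label{fibrations}
If $Y$ is an $(n,j)$-category, then $p$ and $q$ are trivial fibrations and $(q,p)$ is a $j$-fibration.
\end{lemma}
\begin{proof}
Let $Z$ be a $(k-1)$-sphere in $\Tw Y$. For $k<j$ there is nothing to prove. For $k=j$, a filler $c$ of $pZ=qZ$ lifts to $(c,c,1_c)$. For $j<k\leq n$, formula \eqref{w} gives a map
\[w\colon[qZ]\times[pZ]\to[\partial e^+_{k-1}],\]
which is bijective in each variable by Lemma \ref{division}. Given one of $c'$ and $c$, we can therefore find the other so that $e^+_{k-1}\sim w(c',c)$, and this is a lift. When $k=n$ the relation $\sim$ is equality, so the lift is unique. This uniqueness is the lifting property against $S^n\to D_{n+1}$.

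Now let $z$ be a $k$-cell, with $j\leq k<n$, and let $(c',c)$ be a $(k+1)$-cell of $Y^\circ\times Y$. If its source is $(qz,pz)$, take $e$ to be an identity in Remark \ref{free source}. If its target is $(qz,pz)$, then $e^+_k$ is given, and we must find $e^-_k$ with $e^+_k\sim w(c',c)$. The right-hand side is $(c\circ e^-_j)\circ c'$ if $k=j$, and $v\circ e^-_k$ with $v$ known if $k>j$. In both cases we can solve for $e^-_k$ in the groupoid of $k$-cells and classes of $(k+1)$-cells.
\end{proof}

\subsection{The twisted cylinder on a globular sum}
The next lemma is the reason for twisting.

\begin{lemma}\label{representable}
Let $A$ be a globular sum. The functor sending an $(n,j+1)$-category $Y$ to the set of diagrams $A\to\Tw Y$ is represented by a $(j+1)$-complex $C(A)$.
\end{lemma}
\begin{proof}
A diagram $A^{(j)}\to\Tw Y$ is a diagram in $Y$ whose shape is $A^{(j)}$ with each $j$-cell $a_0$ replaced by a $(j+1)$-globe $a'_0\to a_0$. We pass from $A^{(j)}$ to $A$ by pushouts of maps $\sigma_k$ with $k\geq j$, in increasing order of $k$. Each pushout adds the three choices $c',c,e$ of Remark \ref{free source}.

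The pushouts with $k=j$ grow a chain $a_0\to\dots\to a_r$ out of each $a_0$. The corresponding cells $c$ and $c'$ extend $a'_0\to a_0$ to the chain \eqref{chain}. They do not depend on the cells $e$, so we may adjoin all of them first. The resulting shape is $A^{(j)}$ with each $j$-cell replaced by a chain of $(j+1)$-cells, and this is a globular sum.

Every remaining choice is a cell of dimension at least $j+2$ with only its source, or only its target, prescribed in terms of earlier choices. Adjoining such a cell is a $(j+1)$-expansion.
\end{proof}

\section{A twisted path object}\label{path}
We now assume $(\Ac_{j+1})$. For every $(n,j+1)$-category $Y$ we make $Y^\circ$ and $\Tw Y$ into $\C$-models, naturally in $Y$, so that $p$ and $q$ are $\C$-maps. Every $(n,j)$-category has an underlying $(n,j+1)$-category, so by Lemma \ref{fibrations} this is all that remains to be done.

\begin{proof}[Proof of Proposition \ref{existence}]
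Both structures are defined stage by stage, as in (C1).

\smallskip
\emph{The model $Y^\circ$.} If $A$ is a globular sum, then so is $A^\circ$, and a diagram $A\to Y^\circ$ is a diagram $A^\circ\to Y$. Reversing $(j+1)$-cells is a duality of strict $n$-categories, so each strict operation $\alpha$ of $A$ has a dual operation $\alpha^\circ$ of $A^\circ$. We interpret each generator $\rho\colon D_k\to A$ by an operation $\rho^\circ$ of $A^\circ$ with $|\rho^\circ|=|\rho|^\circ$.

If this has been done at earlier stages, then every earlier operation $\varphi$ is interpreted by an operation over $|\varphi|^\circ$. Lemma \ref{coherence}(a) then provides $\rho^\circ$ with the required boundary, and shows that the equations hold. For $k\leq j$ we have $A^\circ=A$, and we take $\rho^\circ=\rho$. This is allowed because the boundary of $\rho$ involves only generators of lower dimension.

\smallskip
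\emph{The model $\Tw Y$.} Suppose that the earlier stages have been interpreted naturally in $Y$ and compatibly with $p$ and $q$. Let $\rho\colon D_k\to A$ be a generator with boundary $(\varphi,\psi)$. By Lemma \ref{representable} and the Yoneda lemma, it suffices to define $\rho$ on the universal diagram $\gamma\colon A\to\Tw C(A)$. So we need a filler of the sphere $(\varphi(\gamma),\psi(\gamma))$ whose images under $q$ and $p$ are
\[c'=\rho^\circ(q\gamma)\qquad\text{and}\qquad c=\rho(p\gamma).\]
These two cells have the correct boundaries by the inductive assumption. Recall that $\dim A\leq k$.
\begin{itemize}
\item If $k<j$, then $c'=c$, and this cell is the filler.
\item If $k=j$, we need a cell $\rho(q\gamma)\to\rho(p\gamma)$. The diagrams $q\gamma$ and $p\gamma$ agree below dimension $j$, and the third components of $\gamma$ connect their $j$-cells. So Lemma \ref{coherence}(c) applies.
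\item If $k>j$, we need a cell $e^+_{k-1}\to w(c',c)$ between two parallel $k$-cells of the $(j+1)$-complex $C(A)$. It exists by $(\Ac_{j+1})$.
\end{itemize}
Finally, the two sides of an equation evaluate to parallel $n$-cells of $\Tw Y$. They have the same components $c'$ and $c$, because $Y^\circ$ and $Y$ are $\C$-models. Their third components have dimension $n+1$, so they are identities. Hence the two cells are equal.
\end{proof}

This completes the proof of Theorem \ref{main theorem}.

\appendix
\section{The infinite-dimensional case}
Finiteness of $n$ was used only to start the induction in Theorem \ref{main theorem}. We remove it by truncation; compare \cite[Section 2]{HL} and the cutoff argument of \cite{OAI}.

\begin{thm}
Theorem \ref{main theorem} also holds for $n=\infty$, with $k$ ranging over all natural numbers.
\end{thm}
\begin{proof}
Let $\C$ be a coherator for $\infty$-categories. Proposition \ref{existence} and Theorem \ref{principle} hold with the same proofs, omitting the clauses about the top dimension. So it suffices to prove $(\Ac_1)$. Let $Y$ be a $1$-complex and $S$ a $k$-sphere in $Y$, with $k\geq1$. Choose $N>k+1$ larger than the dimensions of all the globes used to build $Y$.

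The $\C$-models with only identities above dimension $N$ are the models of an $N$-globular theory $\overline{\C}$. It is presented by the generators of $\C$ of dimension $\leq N$, while those of dimension $N+1$ become equations. Let $X$ be a $\C$-model on whose $N$-cells $\sim$ is symmetric. Form $\overline X$ by dividing the $N$-cells by $\sim$ and discarding the higher cells. By Lemma \ref{coherence}(c) the generators act on $\overline X$, and the equations hold by construction. So $\overline X$ is the reflection of $X$ into $\overline{\C}$-models.

Take $X=FA$ with $\dim A\leq N$. By Lemma \ref{coherence}(b), the operations of $\overline{\C}$ are those of $\C$, with parallel $N$-dimensional operations identified. Hence $\overline{\C}$ inherits (C1), (C2) and Lemma \ref{coherence}. These are the only properties of the theory used in the induction, so $(\Ac_1)$ holds for $\overline{\C}$.

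The inverses of an $N$-cell are determined up to $\sim$ by its class. Therefore $X\mapsto\overline X$ is also the reflection of $(\infty,1)$-categories into $(N,1)$-categories. It preserves free objects and pushouts, so $\overline Y$ is a $1$-complex, and $S$ has a filler in $\overline Y$. Since $k+1<N$, this filler is a cell of $Y$.
\end{proof}

\end{document}
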